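# Sharp Strichartz inequalities for inverse-square potentials and for odd data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Zagier diagonalized the quadratic form behind the one-dimensional $L^6$ Strichartz inequality on parity subspaces, and deduced the sharp inequality for odd data. The two parities are the cases $\nu=\pm\frac12$ of the operator $-\partial_x^2+(\nu^2-\frac14)x^{-2}$ on the half-line. We diagonalize the form for this continuous family. We then find the sharp $L^6$ constant and all extremizers in the whole range $\nu>-\frac23$ in which the inequality holds. We also find the sharp constants and all extremizers for odd data in the $L^4(\mathbb R^{2+1})$ and $L^8_tL^4_x(\mathbb R^{1+1})$ inequalities.

## 1. Introduction

### Known results

For $u=e^{it\Delta}f$ there are three classical sharp Strichartz inequalities, all extremized by Gaussians [OT, F, HZ, C]:
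$$\|u\|_{L^6(\mathbb R^{1+1})}^6\le \tfrac1{\sqrt{12}}\|f\|_2^6,\qquad \|u\|_{L^4(\mathbb R^{2+1})}^4\le\tfrac14\|f\|_2^4,\qquad \|u\|^8_{L^8_tL^4_x(\mathbb R^{1+1})}\le\tfrac14\|f\|_2^8 .$$

Gonçalves and Zagier [GZ] diagonalized the form $\sqrt{12}\iint|e^{it\Delta}F(y,y,y)|^2\,dy\,dt$ on the four parity classes of $L^2(\mathbb R^3)$. They located its top eigenvalues with a computer check. As a consequence, the first constant above improves by the factor $5/9$ for odd data. They left the planar problem with parity constraints open.

Suzuki [S] has since found the optimal spectral gap of the planar form on coordinate-wise even functions, and Gonçalves [G] had earlier treated radial data. In both cases the extremizers are still Gaussians. To my knowledge, the factor $5/9$ was the only sharp result for odd data (see the overview in [GNO]), and no sharp $L^6$ constant was known for a nonzero inverse-square potential.

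### New results

For $\nu>-1$, the Hankel transform $\mathcal F_\nu f(k)=\int_0^\infty\sqrt{kx}\,J_\nu(kx)f(x)\,dx$ is a unitary involution of $L^2(0,\infty)$. The operator $H_\nu=\mathcal F_\nu k^2\mathcal F_\nu$ is a self-adjoint realization of $-\partial_x^2+(\nu^2-\frac14)x^{-2}$, and it is the Friedrichs extension when $\nu\ge0$ [BDG]. The cases $\nu=-\frac12$ and $\nu=\frac12$ are the free Laplacian on even and on odd functions.

Let $\nu_1,\nu_2,\nu_3>-1$ satisfy $\lambda:=\nu_1+\nu_2+\nu_3+2>0$. Let $H=\sum_j H_{\nu_j}$ on $L^2(\mathbb R_+^3)$, with $H_{\nu_j}$ acting on $x_j$. Put $w(x)=\prod_j x_j^{\nu_j+1/2}$ and $\mu_n=2n+\lambda$. On the dense space
$$\mathcal D=\{w(x)\,p(x_1^2,x_2^2,x_3^2)\,e^{-|x|^2/2}: p\text{ a polynomial}\}$$
define
$$\mathcal Q(F)=\sqrt{12}\int_{\mathbb R}\int_0^\infty|e^{-itH}F(y,y,y)|^2\,dy\,dt .$$

**Theorem 1.** *The form $\mathcal Q$ is bounded, and $\mathcal Q(F)=\sum_{n\ge0}\Lambda_n\|\Pi_nF\|^2$. Here the $\Pi_n$ project onto the mutually orthogonal spaces $V_n$ defined in §2, with $V_0=\{w(x)g(|x|)\}$. The eigenvalues are*
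$$\Lambda_n=\frac{4\pi\,3^{1/2-\lambda}\,\Gamma(\lambda)}{\prod_j\Gamma(\nu_j+1)}\sum_{k=0}^n\frac{(-1)^{n-k}(\lambda)_{n+k}}{9^k\,(n-k)!}\sum_{k_1+k_2+k_3=k}\ \prod_{j=1}^3\frac1{k_j!\,(\nu_j+1)_{k_j}}. \tag{1}$$

When every $\nu_j=\pm\frac12$, the numbers $\Lambda_n/4$ are the eigenvalues in [GZ]. The factor $4$ comes from restricting to an octant.

**Theorem 2.** *Let $\nu_1=\nu_2=\nu_3=\nu>-\frac23$. Then*
$$\Lambda_0=\frac{2\,\Gamma(\nu+\frac23)\Gamma(\nu+\frac43)}{\Gamma(\nu+1)^2},\qquad \lim_{n\to\infty}\Lambda_n=1,$$
*and for all $n\ge1$,*
$$\frac{\Lambda_n}{\Lambda_0}\le\vartheta_\nu:=\max\Big\{\frac{(3\nu+2)(3\nu+5)}{9(\nu+1)(\nu+2)},\ \frac1{\Lambda_0}+\frac{3\sqrt7}{16}\Big\}<1. \tag{2}$$
*Hence $\mathcal Q(F)\le\Lambda_0\big(\|F\|^2-(1-\vartheta_\nu)\operatorname{dist}(F,V_0)^2\big)$, and*
$$\int_{\mathbb R}\int_0^\infty|e^{-itH_\nu}f|^6\,dx\,dt\le\frac{\Gamma(\nu+\frac23)\Gamma(\nu+\frac43)}{\sqrt3\,\Gamma(\nu+1)^2}\,\|f\|_2^6 . \tag{3}$$
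*Equality holds in (3) exactly for $f=\beta x^{\nu+1/2}e^{-\alpha x^2}$.*

Throughout, $\alpha,\beta\in\mathbb C$ and $\operatorname{Re}\alpha>0$.

The range of $\nu$ is optimal: for $-1<\nu\le-\frac23$, the solution with datum $x^{\nu+1/2}e^{-x^2}$ is not in $L^6$ near $x=0$. The case $\nu=\frac12$ of (3) is the odd inequality of [GZ]. The case $\nu=\frac d2-1$ shows that, in every dimension $d$, Gaussians are the only maximizers of $\iint|x|^{2d-2}|e^{it\Delta}f|^6\,dx\,dt$ among radial $f$ of given $L^2$ norm.

**Theorem 3.** *If $f\in L^2(\mathbb R^2)$ and $f(-x)=-f(x)$, then*
$$\|e^{it\Delta}f\|^4_{L^4(\mathbb R^{2+1})}\le\tfrac3{16}\|f\|_2^4 .$$
*Equality holds exactly for $f=\beta\,(e\cdot x)e^{-\alpha|x|^2}$ with $e\in\mathbb R^2$.*

**Theorem 4.** *If $f\in L^2(\mathbb R)$ is odd, then*
$$\|e^{it\Delta}f\|^8_{L^8_tL^4_x}\le\tfrac9{64}\|f\|_2^8 .$$
*Equality holds exactly for $f=\beta xe^{-\alpha x^2}$.*

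Thus all three classical inequalities now have sharp forms for odd data. We do not determine the full spectrum of the planar form on parity classes. No proof below relies on machine computation.

The equality cases use the following standard fact.

**Lemma 5.** *Let $k\ge2$ and $0\ne f\in L^2(0,\infty)$. If $\prod_{j\le k}x_j^{-c}f(x_j)$ is a function of $|x|$, then $f=\beta x^ce^{-\alpha x^2}$.*

*Proof.* Put $\phi(s)=s^{-c/2}f(\sqrt s)$. Then $\phi^{\otimes k}$ depends only on $s_1+\dots+s_k$, so $\phi'\otimes\phi=\phi\otimes\phi'$ as distributions. Hence $\phi'$ is a multiple of $\phi$. ∎

## 2. Proof of Theorem 1

**Separation of variables.** Let
$$\Delta_\nu=\sum_j\big(\partial_j^2+(2\nu_j+1)x_j^{-1}\partial_j\big).$$
Let $\mathcal H_n$ be its kernel on the homogeneous polynomials of degree $n$ in $x_1^2,x_2^2,x_3^2$. Let $\mathcal E_n$ consist of the restrictions of $wY$, $Y\in\mathcal H_n$, to $\Sigma=\mathbb S^2\cap\mathbb R_+^3$. Then $L^2(\Sigma)=\bigoplus_n\mathcal E_n$. For $\Psi\in\mathcal E_n$, in polar coordinates $x=r\xi$,
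$$e^{-tH}\big(r^{-1}\varphi(r)\Psi(\xi)\big)=r^{-1}(e^{-tH_{\mu_n}}\varphi)(r)\,\Psi(\xi)\qquad(\operatorname{Re}t\ge0). \tag{4}$$

These facts are classical (compare [DX]), and we recall the reasons.

- For $Y\in\mathcal H_n$ we have $\Delta_\nu(r^{2k}Y)=4k(k+\mu_n)r^{2k-2}Y$. So the functions $r^{2k}Y$ span all polynomials in the $x_j^2$, which gives completeness.
- On $\mathcal D$ and its dilates, $H=-w\Delta_\nu w^{-1}$. Thus $wYe^{-r^2/2}$ is an eigenfunction of $H+r^2$ with eigenvalue $2\mu_n+2$, which gives orthogonality.
- For $\alpha>0$, the heat evolution of $wYe^{-\alpha r^2}$ is $(1+4\alpha t)^{-\mu_n-1}wYe^{-\alpha r^2/(1+4\alpha t)}$. This is (4) for the total family $\varphi=r^{\mu_n+1/2}e^{-\alpha r^2}$.

Let $\mathbf 1=(1,1,1)/\sqrt3$. Define $Z_n\in\mathcal E_n$ by $\langle\Psi,Z_n\rangle=\Psi(\mathbf 1)$ for all $\Psi\in\mathcal E_n$, and set
$$V_n=\{g(r)Z_n(\xi)\}\subset L^2(\mathbb R^3_+),\qquad \Lambda_n=\pi\|Z_n\|^2/\mu_n .$$

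**Diagonalization.** For $F\in\mathcal D$, let $\varphi_n(r)=r\langle F(r\,\cdot),Z_n\rangle$. Only finitely many $\varphi_n$ are nonzero, and $\|\varphi_n\|=\|Z_n\|\,\|\Pi_nF\|$. We argue as in the theory of sharp Kato smoothing estimates. By (4) and Plancherel's theorem in $t$,
$$\begin{aligned}\mathcal Q(F)&=2\iint\Big|\sum_ne^{-itH_{\mu_n}}\varphi_n(r)\Big|^2\frac{dr\,dt}{r^2}\\&=2\pi\int_0^\infty\!\!\int_0^\infty\Big|\sum_nJ_{\mu_n}(kr)\,\mathcal F_{\mu_n}\varphi_n(k)\Big|^2\frac{dr}r\,dk .\end{aligned}$$
The Weber–Schafheitlin formula [W, Ch. 13] gives $\int_0^\infty J_{\mu_n}J_{\mu_m}\,dr/r=\delta_{nm}/(2\mu_n)$. Therefore $\mathcal Q(F)=\sum_n\Lambda_n\|\Pi_nF\|^2$.

**Boundedness.** This is the usual local bound for eigenfunctions. Let $\Psi\in\mathcal E_n$ have norm one, with $\mu=\mu_n\ge1$. It solves $(-\Delta_{\mathbb S^2}+W)\Psi=(\mu^2-\frac14)\Psi$, where $W$ is smooth on $\Sigma$ and independent of $n$. Fix $\chi\in C_c^\infty(\Sigma)$ with $\chi(\mathbf 1)=1$. Caccioppoli's inequality gives $\|(\Delta_{\mathbb S^2}+\mu^2)(\chi\Psi)\|\le C\mu$. Expanding $\chi\Psi$ in spherical harmonics and applying Cauchy–Schwarz,
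$$|\Psi(\mathbf 1)|^2\le C\mu^2\sum_{l\ge0}\frac{2l+1}{(l(l+1)-\mu^2)^2+\mu^2}\le C'\mu .$$
So $\sup_n\Lambda_n<\infty$, and $\mathcal Q$ extends to $L^2$.

On a product $f_1\otimes f_2\otimes f_3$, the extension equals $\sqrt{12}\iint\prod_j|e^{-itH_{\nu_j}}f_j|^2$. To see this, approximate each factor in $L^2$ and pass to a subsequence along which the solutions converge almost everywhere.

**The eigenvalues.** The heat kernel of $H_\nu$ is
$$\frac{\sqrt{xy}}{2t}\,e^{-(x^2+y^2)/4t}\,I_\nu\Big(\frac{xy}{2t}\Big).$$
The heat kernel of $H$ at $(r\mathbf 1,r\mathbf 1)$ is the squared norm of the functional $F\mapsto e^{-tH/2}F(r\mathbf 1)$. Compute it once as a product of three kernels and once from (4). With $z=r^2/2t$, this gives
$$\sum_{n\ge0}\mu_n\Lambda_nI_{\mu_n}(z)=\frac{\pi z^2}{3^{3/2}}\prod_{j=1}^3I_{\nu_j}(z/3). \tag{5}$$
Expand the right side in powers of $z$ and insert the expansion [W, §5.2]
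$$(z/2)^s=\sum_{j\ge0}(-1)^j\frac{(s+2j)\Gamma(s+j)}{j!}I_{s+2j}(z).$$
Comparing coefficients gives (1). ∎

We record one more consequence of (5). Since $\int_0^\infty e^{-z\cosh s}I_\mu(z)\,dz/z=e^{-\mu s}/\mu$ and $I_\nu(z)\sim e^z/\sqrt{2\pi z}$,
$$\sum_n\Lambda_ne^{-\mu_ns}=\frac\pi{3^{3/2}}\int_0^\infty e^{-z\cosh s}\,z\prod_jI_{\nu_j}(z/3)\,dz\sim\frac1{2s}\qquad(s\downarrow0). \tag{6}$$
Hence, if $\Lambda_n$ converges, its limit is $1$.

## 3. A recurrence for the eigenvalues

From now on all $\nu_j$ equal $\nu$. Put $a=3\nu>-2$ and
$$e_n=\Lambda_n/\Lambda_0,\qquad p_n=(-1)^n(e_n-e_{n-1}),\qquad e_{-1}=0 .$$
Formula (1) gives $e_1=0$, so $p_0=p_1=1$. Together with Gauss's triplication formula, it also gives the value of $\Lambda_0$ in Theorem 2. Strict log-convexity of $\Gamma$ implies $\Lambda_0>2$. Since $3\sqrt7<8$, it follows that $\vartheta_\nu<1$.

Write $m_n=2n+a$ and $\sigma_n=2n+a+1$, and define
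$$A_n=\frac{n(n+a)(3n+a)(3n+2a)}{m_n(m_n^2-1)},\qquad B_n=\frac{4n(n+1)(n+a)(n+a+1)}{\sigma_n(\sigma_n^2-4)} .$$
After cancellation, $B_1=\frac{8(a+2)}{(a+3)(a+5)}$. The numbers $A_n$ $(n\ge2)$ and $B_n$ $(n\ge1)$ are positive for $a>-2$.

**Lemma 6.** *Let $v_1=0$ and $v_n=A_n(p_{n-1}-p_n)$ for $n\ge2$. Then*
$$v_{n+1}-v_n=B_np_n\qquad(n\ge1). \tag{7}$$

*Proof.* By (1), both sides are rational in $a$, so we may assume $a>1$. Let $D=z\partial_z$ and $q=(a^2+z^2)/9$. The function $\psi=I_\nu(z/3)$ solves $D^2\psi=q\psi$. Hence $\Phi=\psi^3$ solves
$$D^4\Phi-10qD^2\Phi-10(Dq)D\Phi+(9q^2-3D^2q)\Phi=0 .$$
With $R(t)=(9t-a^2)(t-a^2)$, this says that $z\Phi$ is annihilated by
$$z^{-1}R(D^2)z^{-1}-10D^2-2+2a^2+z^2 .$$
Let $L=D^2-z^2$. Since $z^{-1}Lz+zLz^{-1}=2L+2$, this operator equals
$$z^{-1}R(L)z^{-1}+8(L+2-a^2). \tag{8}$$

We have $LI_\mu=\mu^2I_\mu$ and $z^{-1}I_\mu=(I_{\mu-1}-I_{\mu+1})/(2\mu)$. By (5), $z\Phi$ is therefore a nonzero multiple of $\sum_n d_nI_{\sigma_n}$, where $d_n=e_n-e_{n-1}$. Apply (8) to this series as a formal power series, and note that $R(m_n^2)/m_n=16\sigma_{n-1}\sigma_nA_n$. The coefficient of $I_\sigma$, with $\sigma=\sigma_n$, gives
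$$A_{n+1}(d_{n+1}+d_n)+A_n(d_n+d_{n-1})=\frac2\sigma\big(m_{n+1}A_{n+1}+m_nA_n-\sigma^2-2+a^2\big)d_n .$$
Now
$$16m_nA_n=9m_n^2+9-10a^2+\frac{(9-a^2)(1-a^2)}{m_n^2-1}.$$
So the coefficient of $d_n$ on the right is
$$\frac1{4\sigma}\Big(\sigma^2+2-2a^2+\frac{(9-a^2)(1-a^2)}{\sigma^2-4}\Big)=\frac{((\sigma-1)^2-a^2)((\sigma+1)^2-a^2)}{4\sigma(\sigma^2-4)}=B_n .$$
Substituting $d_n=(-1)^np_n$ gives (7). ∎

The first two steps of (7) give
$$e_2=\frac{(a+2)(a+5)}{(a+3)(a+6)},\qquad e_3=\frac{16(a+2)(a+4)}{3(a+3)^2(a+9)},\qquad \frac{v_3}{B_3}=1-\frac{a^2(a+5)}{3(a+3)^2(a+6)} . \tag{9}$$
Thus $e_2$ is the first entry of the maximum in (2). It tends to $1$ as $\nu\to\infty$. So the relative spectral gap closes in that limit, and the stability constant in Theorem 2 is optimal for all large $\nu$.

## 4. Proof of Theorem 2

We construct a decreasing energy for (7). This is a discrete form of Sonin's method [Sz, §7.31].

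Let $n_0=1$ if $a\ge1$, and $n_0=2$ if $-2<a<1$. For $n\ge n_0$ set
$$h_n=\sum_{j\ge1}\frac{(-1)^{j-1}}{A_{n+j}},\qquad \gamma_n=h_nB_n,\qquad \omega_n=\frac{h_n(2-\gamma_n)}{B_n}=\frac{2h_n}{B_n}-h_n^2 .$$
Then $h_n+h_{n+1}=1/A_{n+1}$.

### 4.1. The coefficients

**Lemma 7.** *The following hold for $n\ge n_0$.*

1. *$B_n$ is increasing, and $h_n$ is positive and nonincreasing. Moreover $B_n\asymp n$ and $h_n\asymp1/n$.*
2. *$\gamma_n\to2/9$. The sequence $\gamma_n$ is nondecreasing if $|a|\ge1$, and has total variation at most $1/56$ if $|a|<1$.*
3. *$\omega_n>0$, and $\omega_n-\omega_{n+1}\ge cn^{-3}$ for some $c=c(a)>0$.*
4. *If $a\ge1$, then $\dfrac{B_n}{n(n+1)}$ is nonincreasing and $\dfrac{\omega_{n+1}}{\omega_n}\le\dfrac{2n+4}{2n+7}$.*

*Proof.* **Part 1.** We have
$$\frac{B_{n+1}}{B_n}=\frac{(n+2)(n+a+2)(2n+a-1)}{n(n+a)(2n+a+5)}=1+\frac{2(n^2+na+a^2+2n+a-2)}{n(n+a)(2n+a+5)}>1 . \tag{10}$$

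We claim that $1/A_n$ is convex for $n>n_0$. Write $m=m_n$. If $|a|\ge1$, partial fractions give
$$\frac1{A_n}=\frac{16}9\int_0^\infty e^{-mt}\cosh(\nu t)\Big(1+\frac{a^2-1}{2\nu^2}\sinh^2(\nu t)\Big)dt, \tag{11}$$
which is the Laplace transform of a positive function. If $|a|<1$, then $m\ge5$ and
$$\frac9{16A_n}=\frac{1-(1-a^2)\sum_{i\ge0}a^{2i}m^{-2i-2}}{m(1-\nu^2m^{-2})}=\frac1m+\sum_{j\ge1}\frac{c_j}{m^{2j+1}},\qquad |c_j|\le1 .$$
This is convex in $m$, because $\sum_{j\ge1}(2j+1)(2j+2)25^{-j}<2$.

Being convex and tending to zero, $1/A_n$ decreases. The alternating series for $h_n$ and for $h_n-h_{n+1}$ therefore converge and are nonnegative. Hence $1/(2A_{n+1})\le h_n\le1/A_{n+1}$.

**Part 2.** For $n>n_0$ let $\kappa_n=B_{n-1}/B_n<1$. The relation $h_n+h_{n-1}=1/A_n$ becomes
$$\kappa_n\gamma_n+\gamma_{n-1}=(1+\kappa_n)g_n,\qquad g_n=\frac1{A_n(B_n^{-1}+B_{n-1}^{-1})}. \tag{12}$$
With $M=n(n+a)$, simplification gives
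$$g_n=\frac{2((M-1)^2-a^2)}{(9M+2a^2)(M-2)}=\frac29-\frac{4a^2}9u_n-2(a^2-1)u_n',$$
where
$$u_n=\frac1{(3n+a)(3n+2a)},\qquad u_n'=\frac{u_n}{n(n+a)-2}.$$
For $n>n_0$, both sequences are products of reciprocals of positive increasing linear functions of $n$. So they are positive, decreasing and convex.

Define
$$s_n=\sum_{j\ge0}(-1)^j\kappa_{n+1}\cdots\kappa_{n+j}\,(u_{n+j}-u_{n+j+1}).$$
The terms decrease in size, so $0\le s_n\le u_n-u_{n+1}$. Also $s_n+\kappa_{n+1}s_{n+1}=u_n-u_{n+1}$.

Put $\tilde u_n=\sum_{k>n}(1+\kappa_k)s_k$ for $n\ge n_0$. This sequence is nonincreasing and satisfies $0\le\tilde u_n\le2u_{n+1}$. Summing the preceding identity gives $\tilde u_n+s_n=u_n$, that is,
$$\kappa_n\tilde u_n+\tilde u_{n-1}=(1+\kappa_n)u_n .$$
Construct $\tilde u'_n$ from $u'_n$ in the same way. Then
$$\gamma_n=\frac29-\frac{4a^2}9\tilde u_n-2(a^2-1)\tilde u_n' .$$
Indeed, both sides are bounded solutions of (12), and the nonzero solutions of the homogeneous equation are multiples of the unbounded sequence $(-1)^nB_n$.

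This gives the limit, and the monotonicity for $|a|\ge1$. For $|a|<1$ we have $u_3\le\frac1{56}$ and $u_3'\le\frac1{224}$. So the total variation is at most $\frac89a^2u_3+4(1-a^2)u_3'\le\frac1{56}$.

**Part 3.** By Part 2, $0<\gamma_n<\frac14$, so $\omega_n>0$. The function $h\mapsto2h/B_n-h^2$ increases on $[0,1/B_n]$. Hence
$$\omega_n-\omega_{n+1}\ge2h_{n+1}(B_n^{-1}-B_{n+1}^{-1}).$$
Now use Part 1 and (10).

**Part 4.** The first formula in (10) gives $B_{n+1}/B_n\le(n+2)/n$, which is the first claim.

For $n,a\ge1$ we have $12(n^2+na+a^2)\ge5(n+a)(2n+a)$ and $12(2n+a-2)\ge5(n+a)$. So (10) gives
$$\frac{B_{n+1}}{B_n}\ge1+\frac{5(2n+a+1)}{6n(2n+a+5)}\ge1+\frac5{6(n+2)} .$$

For real $s\ge2$ and $m=2s+a$, write
$$A_s=\frac{s(s+a)}{2s+a}\cdot\frac{9m^2-a^2}{4(m^2-1)}.$$
Then
$$\frac d{ds}\log A_s\ge\frac1s-\frac a{(s+a)(2s+a)}-\frac4{m(m^2-1)}\ge\frac1s-\frac1{5s}-\frac1{12s}>\frac2{3s}.$$
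Thus $A_{n+2}/A_{n+1}\ge1+\frac2{3(n+2)}$.

By (11), $h_n$ is also a Laplace transform of a positive function, so it is log-convex. Therefore
$$\frac{h_{n+1}}{h_n}\le\frac{h_{n+1}+h_{n+2}}{h_n+h_{n+1}}=\frac{A_{n+1}}{A_{n+2}} .$$
Since $\gamma_n$ is nondecreasing, these bounds give
$$\frac{\omega_n}{\omega_{n+1}}\ge\frac{A_{n+2}}{A_{n+1}}\cdot\frac{B_{n+1}}{B_n}\ge1+\frac3{2(n+2)}.\qquad∎$$

### 4.2. The energy

For $n\ge n_0$ let $y_n=p_n+h_nv_n$. Then $y_{n+1}=p_n-h_nv_{n+1}$, and (7) gives
$$y_n-y_{n+1}=h_n(v_n+v_{n+1}),\qquad y_n+y_{n+1}=(2-\gamma_n)p_n=\frac{2-\gamma_n}{B_n}(v_{n+1}-v_n).$$
Multiplying these identities, we obtain
$$U_n:=y_n^2+\omega_nv_n^2=y_{n+1}^2+\omega_nv_{n+1}^2\ \ge\ U_{n+1}. \tag{13}$$

By (13) and Lemma 7(3), $\sum_n v_n^2/n^3<\infty$. So $(|v_n|+|v_{n+1}|)/n\to0$ along a subsequence. Along that subsequence $p_n\to0$ by (7), and hence $U_n\to0$. By monotonicity, the whole sequence $U_n$ tends to $0$.

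Let $b_n=1/(2-\gamma_n)$, so that $b_n\to\frac9{16}$ and
$$e_k-e_{k-1}=(-1)^kb_k(y_k+y_{k+1}).$$
Summation by parts shows that $e_n$ converges. By (6), its limit is $1/\Lambda_0$. The same summation gives, for $n\ge n_0$,
$$\Big|e_n-\frac1{\Lambda_0}\Big|\le K_n\sqrt{U_{n+1}},\qquad K_n=b_n+\sum_{k>n}|b_k-b_{k-1}| . \tag{14}$$
If $|a|\ge1$, then $K_n=\frac9{16}$ by Lemma 7(2). If $|a|<1$, then $|b_k-b_{k-1}|\le\frac13|\gamma_k-\gamma_{k-1}|$, so $K_n\le\frac9{16}+\frac2{168}<\frac35$.

### 4.3. The case $-2<a<1$

Formula (9) gives $0<e_2\le\frac9{14}<\frac23$. It also gives $0<e_3\le\frac23$: with $s=a+3>1$, the upper bound is equivalent to $s^3-2s^2+8\ge0$.

We have $p_3=e_2-e_3$, $v_3=A_3e_3$, $2h_3\le1/A_3$ and $v_3\le B_3$. Therefore
$$\begin{aligned}U_3&=p_3^2+2h_3v_3\Big(p_3+\frac{v_3}{B_3}\Big)\\&\le p_3^2+e_3(p_3+1)=e_2^2+e_3(1-e_2)\le\frac23 .\end{aligned}$$
Since $\frac35\sqrt{2/3}<\frac{3\sqrt7}{16}$, inequality (14) proves (2) for $n\ge2$. The case $n=1$ holds because $e_1=0$.

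### 4.4. The case $a\ge1$

Here $y_1=1$, $v_1=0$ and $U_1=1$. Let $N$ be the first index with $p_N\le0$, and put $N=\infty$ if there is none. Then $N\ge3$.

For $1\le n<N$, (7) gives $v_{n+1}>v_n\ge0$, and so $p_{n+1}<p_n$. Hence
$$e_n=p_2-p_3+\dots\pm p_n\le p_2=e_2\qquad(2\le n<N).$$
This proves (2) for $n<N$. By (14), it remains to show that $U_N\le\frac79$ when $N$ is finite.

For $1\le k<N$, the sequence $B_kp_k/(k(k+1))$ is positive and nonincreasing. So for $1\le n<N$,
$$v_n=\sum_{k=1}^{n-1}B_kp_k\ge\frac{n-1}3B_np_n=\frac{n-1}3(v_{n+1}-v_n).$$
Together with Lemma 7(4), this gives
$$\frac{v_n^2}{v_{n+1}^2}\ge\Big(\frac{n-1}{n+2}\Big)^2>\frac{2n-5}{2n+7}\ge\frac{4\omega_{n+1}}{\omega_n}-3 .$$
The middle step uses $(2n+7)(n-1)^2-(2n-5)(n+2)^2=27$.

Let $T_n=3y_n^2+4\omega_nv_n^2$. By (13) and the last display,
$$T_{n+1}-T_n=(4\omega_{n+1}-3\omega_n)v_{n+1}^2-\omega_nv_n^2\le0\qquad(1\le n<N).$$
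Thus $T_N\le T_1=3$.

Since $p_N\le0<p_{N-1}$, the two formulas for $y_N$ give $-h_{N-1}v_N\le y_N\le h_Nv_N$. As $\gamma_{N-1}\le\frac29$,
$$y_N^2\le h_{N-1}^2v_N^2=\frac{\gamma_{N-1}}{2-\gamma_{N-1}}\,\omega_{N-1}v_N^2\le\frac18\,\omega_{N-1}v_N^2 .$$
By (13), $9y_N^2\le U_{N-1}\le1$. Therefore $4U_N=T_N+y_N^2\le\frac{28}9$, which is $U_N\le\frac79$.

This proves (2) for all $\nu>-\frac23$. The stability estimate follows from Theorem 1. Taking $F=f^{\otimes3}$ gives (3), with equality exactly when $f^{\otimes3}\in V_0$. Lemma 5 identifies these $f$. ∎

## 5. Proof of Theorem 3

We use the identity of Hundertmark and Zharnitsky [HZ, Theorem 1.3]. For $f\in L^2(\mathbb R^2)$,
$$\|e^{it\Delta}f\|_{L^4(\mathbb R^{2+1})}^4=\tfrac14\|P(f\otimes f)\|^2, \tag{15}$$
where $P$ averages over the rotations of $\mathbb R^2\times\mathbb R^2$ that fix the diagonal pointwise.

The next lemma is needed only for the equality case.

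**Lemma 8.** *If $f=g(r)e^{\pm im\theta}$ with $m\ge0$ an integer, then $\|P(f\otimes f)\|^2\le4^{-m}\binom{2m}m\|f\|^4$. Equality holds exactly for $g=\beta r^me^{-\alpha r^2}$.*

*Proof.* Let $\varphi=\sqrt{2\pi r}\,g$, so that $\|\varphi\|=\|f\|$. By (15), the left side equals
$$\frac2\pi\iint|e^{-itH_m}\varphi(y)|^4\,\frac{dy\,dt}y.$$
Regard this as a quadratic form in $\varphi\otimes\varphi$ and repeat the diagonalization of §2 in two variables. The angular functions $\Psi_n$ are the normalizations in $L^2(0,\frac\pi2)$ of $(\sin2\theta)^{m+1/2}C_n^{m+1/2}(\cos2\theta)$. The Bessel orders are $2n+2m+1$, and the eigenvalues are $|\Psi_n(\frac\pi4)|^2/(2n+2m+1)$.

By the standard values and norms of the Gegenbauer polynomials, these eigenvalues vanish for odd $n$. For $n=2j$ they equal
$$4^{-m}\binom{2m}m\frac{(\frac12)_j\,(m+\frac12)_j}{j!\,(m+1)_j}.$$
This is strictly largest at $j=0$. Now apply Lemma 5. ∎

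**The inequality.** Let $f$ be odd and $F(x,y)=f(x)f(y)$. Put $X=(x+y)/\sqrt2$ and $Y=(x-y)/\sqrt2$. Let $P_X$ and $P_Y=P$ average over rotations of $X$ and of $Y$. These projections commute, so
$$P_X+P_Y=1+P_XP_Y-(1-P_X)(1-P_Y)\le1+P_XP_Y .$$
Suzuki [S] uses this identity in the even case.

The map $y\mapsto-y$ exchanges $X$ and $Y$ and changes the sign of $F$. Hence $\|P_XF\|=\|P_YF\|$. Let $\Pi$ average over simultaneous rotations of $x$ and $y$. Then $P_XP_Y\le\Pi$, so
$$2\|PF\|^2\le\|F\|^2+\|P_XP_YF\|^2\le\|F\|^2+\|\Pi F\|^2 . \tag{16}$$

Now we use that $F$ is a tensor square. Write $f=\sum_m f_m$ with $f_m=g_m(r)e^{im\theta}$. Only odd $m$ occur, so $f_0=0$ and
$$\begin{aligned}\|\Pi F\|^2&=2\sum_{m>0}\|f_m\|^2\|f_{-m}\|^2\\&\le2\Big(\sum_{m>0}\|f_m\|^2\Big)\Big(\sum_{m>0}\|f_{-m}\|^2\Big)\le\frac12\|f\|^4 .\end{aligned} \tag{17}$$
Thus $\|PF\|^2\le\frac34\|f\|^4$, and (15) gives the inequality.

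**Equality.** Suppose $f\ne0$ gives equality. By (17), $f=f_m+f_{-m}$ for a single odd $m>0$, and the two terms have equal norms.

By (16), $(1-P_X)(1-P_Y)F=0$. Both projections commute with simultaneous rotations, so the same holds for the components $f_m\otimes f_m$ and $f_{-m}\otimes f_{-m}$. These components are also annihilated by $P_XP_Y$. Hence
$$\|P(f_{\pm m}\otimes f_{\pm m})\|^2=\tfrac12\|f_{\pm m}\|^4.$$
Lemma 8 forces $m=1$ and $f_{\pm1}=\beta_\pm(x_1\pm ix_2)e^{-\alpha_\pm|x|^2}$.

Equality in (16) also gives $\Pi F=P_XP_YF$. So
$$\Pi F=f_1\otimes f_{-1}+f_{-1}\otimes f_1$$
depends only on $|x|^2+|y|^2$ and $x\cdot y$. It vanishes at $y=0$, and therefore whenever $x\cdot y=0$. Taking $x=(s,0)$ and $y=(0,t)$ gives $\alpha_+=\alpha_-$. Equality of the norms then gives $|\beta_+|=|\beta_-|$, so $f$ has the stated form.

Conversely, the solution with datum $xe^{-\alpha x^2}$ is $x/(1+4i\alpha t)$ times the solution with datum $e^{-\alpha x^2}$. After $L^2$ normalization, a Gaussian moment computation shows that its value of $\int|u|^4dx$ is $\frac34$ of the Gaussian value at every time. So the stated functions attain equality, both in Theorem 3 and in Theorem 4. ∎

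## 6. Proof of Theorem 4

Let $f\in L^2(\mathbb R)$ be odd and $F=f^{\otimes4}$. Applying (15) to $f\otimes f$ gives
$$\|e^{it\Delta}f\|^8_{L^8_tL^4_x}=\tfrac14\|PF\|^2 .$$
We must show that $\|PF\|^2\le\frac9{16}\|F\|^2$.

**Reduction to matrices.** Identify $\mathbb R^4$ with the quaternions $x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$. Put $c=(1+\mathbf i)/\sqrt2$ and $c'=(1+\mathbf j)/\sqrt2$. Since $F$ is symmetric, we may take the fixed plane of $P$ to be
$$\{x_0=x_1,\ x_2=x_3\}=c\,(\mathbb R+\mathbb R\mathbf j).$$
Then $(PF)(cx)$ is the average of $F(c\tau x\tau^{-1})$ over $\tau=e^{\theta\mathbf j}$.

On almost every sphere $|x|=R$, take the Peter–Weyl expansion
$$F(Rq)=\sum_\ell\sqrt{2\ell+1}\,\operatorname{tr}\big(M_\ell\,\rho_\ell(q)\big),\qquad q\in SU(2).$$
Here $\rho_\ell$ is the irreducible representation of dimension $2\ell+1$. Its matrix coefficients are the spherical harmonics of degree $2\ell$.

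Fix $\ell$ and drop the index. Let $\zeta_m$ be an orthonormal weight basis, with $\rho(e^{\theta\mathbf j})\zeta_m=e^{2im\theta}\zeta_m$. Put $r=\rho(c)$, $s=\rho(c')$ and $N=Mr$. Averaging over $\tau$ replaces $N$ by its diagonal part. So it suffices to prove
$$\sum_m|\langle N\zeta_m,\zeta_m\rangle|^2\le\tfrac9{16}\|M\|^2, \tag{18}$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm.

**Symmetries.** Left or right multiplication by an element of $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ permutes the coordinates with an even number of sign changes. It therefore preserves $F$. Hence $M=EME$, where $E$ projects onto the $Q_8$-fixed vectors. In particular, we may assume that $\ell$ is an integer.

Conjugation by $c$ or by $c'$ permutes the coordinates with exactly one sign change. So $M$ anticommutes with $r$ and with $s$.

The elements $c$ and $c'$ normalize $Q_8$, and $c^2=\mathbf i$, $c'^2=\mathbf j$, $(cc')^3=-1$. Thus on the range of $E$,
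$$r^2=s^2=(rs)^3=1 .$$
This is a unitary representation of the symmetric group $S_3$.

Let $N_\pm$ be the compressions of $N$ to the $\pm1$ eigenspaces of $s$ in the range of $E$. The operator $M$ exchanges the trivial and sign isotypic components, so these contribute nothing to $N_\pm$. Write the remaining isotypic component as $\mathbb C^2\otimes\mathcal U$. On it, by Schur's lemma,
$$s=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes1,\qquad r=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}\otimes1,\qquad M=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes C$$
for some operator $C$ on $\mathcal U$. Hence $N_\pm$ equals $\pm\frac{\sqrt3}2C$ on the corresponding copy of $\mathcal U$, and vanishes on its orthogonal complement. Since $\|M\|^2\ge2\|C\|^2$,
$$\|N_+\|^2=\|N_-\|^2\le\tfrac38\|M\|^2 . \tag{19}$$

**The diagonal.** We have $\rho(\mathbf j)\zeta_m=(-1)^m\zeta_m$, and $\rho(\mathbf i)\zeta_m$ is a unimodular multiple of $\zeta_{-m}$. It follows that:

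- $E\zeta_m=0$ for odd $m$;
- $\eta_0:=E\zeta_0$ is either $\zeta_0$ or $0$;
- for even $m>0$, the vectors $E\zeta_m$ and $E\zeta_{-m}$ are unimodular multiples of $\eta_m/\sqrt2$, for a single unit vector $\eta_m$.

The $\eta_m$ are mutually orthogonal, and $s\eta_m=(-1)^{m/2}\eta_m$. Since $N=ENE$,
$$\begin{aligned}\sum_m|\langle N\zeta_m,\zeta_m\rangle|^2&=|\langle N\eta_0,\eta_0\rangle|^2+\frac12\sum_{m>0\text{ even}}|\langle N\eta_m,\eta_m\rangle|^2\\&\le\|N_+\|^2+\frac12\|N_-\|^2 .\end{aligned}$$
Together with (19), this proves (18).

**Equality.** Suppose equality holds in (18) with $M\ne0$. Then $N_+$ is a nonzero multiple of the projection onto $\zeta_0$. So $\zeta_0\in(1,0)\otimes\mathcal U$, and $\langle r\zeta_0,\zeta_0\rangle=-\frac12$.

On the other hand, conjugation by $c$ turns the axis $\mathbf j$ through a right angle. Hence $\langle r\zeta_0,\zeta_0\rangle$ is the value at $0$ of the Legendre polynomial of degree $\ell$. That value is $0$ for odd $\ell$ and $(-\frac14)^k\binom{2k}k$ for $\ell=2k$. Therefore $\ell=2$.

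So, for an extremizer, $F$ is a spherical harmonic of degree $4$ on almost every sphere. It is odd in each variable, so $F=x_0x_1x_2x_3\,g(|x|)$. Lemma 5 gives $f=\beta xe^{-\alpha x^2}$. The converse was checked at the end of §5. ∎
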